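\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Can a sparse digraph hide a tree?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burr conjectured in 1980 that every digraph of chromatic number at least $2k$ contains every oriented tree with $k$ arcs. We prove this for large $k$, and for all trees, in locally sparse digraphs. These include all digraphs with no cycle of length eight, and so all digraphs of girth at least nine. In fact, chromatic number $(1+o(1))k$ is enough for these digraphs, which is asymptotically best possible. The proof is centred on a rooted version of the Gallai--Hasse--Roy--Vitaver theorem, obtained by depth-first search.
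\end{abstract}

\section{Introduction}

The Gallai--Hasse--Roy--Vitaver (GHRV) theorem~\cite{Gallai,Roy} says that a digraph with chromatic number greater than $k$ has a directed path with $k$ arcs. Other oriented trees can need about twice as many colours, since a regular tournament on $2k-1$ vertices has no out-star with $k$ arcs. Burr predicted that no tree needs more than this.

\begin{conjecture}[Burr~\cite{Burr}]\label{conj:burr}
If $\chi(D)\geq 2k$, then the digraph $D$ contains every oriented tree with $k$ arcs.
\end{conjecture}

Burr's own bound was $k^2$. It was roughly halved by Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e~\cite{AHLRT}, and lowered to $O(k^{3/2})$ by Bessy, Gon\c{c}alves and Reinald~\cite{BGR}. Recently Fan, Lu and Chen~\cite{FLC} reached $O(k\log k)$. Conjecture~\ref{conj:burr} is known for paths with two blocks~\cite{AHT}. It is also known for antidirected trees: Santos, Stein and Williams~\cite{SSW} and, independently, Riordan and Scott~\cite{RS} obtained this by adapting the proof of the Erd\H{o}s--S\'os conjecture found by GPT-6 Astra.

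One may instead keep the tree arbitrary and restrict the host. Here the conjecture is known for acyclic digraphs~\cite{AHLRT}, and for large tournaments by the work of K\"uhn, Mycroft and Osthus~\cite{KMO} on Sumner's conjecture. For the Erd\H{o}s--S\'os conjecture, hosts without short cycles were among the first to be settled~\cite{BD,SW}. For Burr's conjecture they are harder to handle. No condition on the number of arcs forces even a directed path of length two, and the classical constructions of graphs with large girth and large chromatic number have enormous order and degrees. To our knowledge, nothing better than $O(k\log k)$ was known for any fixed girth.

We call a digraph \emph{$(c,k)$-sparse} if every set of $n\leq k^{3/2}$ vertices spans at most $cn^{5/4}$ arcs. This is a local condition, which bounds neither the order nor the degrees. It holds, with an absolute constant $c$, whenever the underlying graph has no cycle of length eight. Our main result determines the asymptotic threshold for such hosts.

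\begin{theorem}\label{thm:main}
For all $\alpha>0$ and $c\geq 1$ there is $k_0$ such that the following holds for all $k>k_0$. Every $(c,k)$-sparse digraph $D$ with $\chi(D)\geq(1+\alpha)k$ contains every oriented tree with $k$ arcs.
\end{theorem}

The bound cannot be lowered to $k$. By a theorem of Erd\H{o}s~\cite{Erdos}, there are $k$-chromatic graphs of arbitrarily large girth, and directing each edge towards its larger colour leaves no directed path with $k$ arcs. In Section~\ref{sec:app} we deduce Conjecture~\ref{conj:burr} for large $k$ in digraphs with a forbidden even cycle of length at least eight, and we give an asymptotically sharp multicolour version.

In our proof, only vertices of large degree and long directed paths use up a linear number of colours. Trees with neither appear much earlier.

\begin{theorem}\label{thm:sub}
For all $c\geq 1$ there is $k_0$ such that the following holds for all $k>k_0$. Let $T$ be an oriented tree with $k$ arcs and maximum degree at most $k^{2/3}$, in which no directed path has more than $k^{1/3}$ arcs. Then every $(c,k)$-sparse digraph $D$ with $\chi(D)\geq k^{0.96}$ contains $T$.
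\end{theorem}

\subsection{What remains open}
We do not prove Conjecture~\ref{conj:burr} in full. Theorem~\ref{thm:main} shows that a counterexample with large $k$ must contain a dense subgraph on at most $k^{3/2}$ vertices, but it says nothing about such hosts. Our estimates also do not cover hosts that only exclude a cycle of length four or six.

\section{Preliminaries}

\subsection{Notation}
Digraphs are finite and have no loops or parallel arcs. Colourings, cycles and girth refer to the underlying graph, and logarithms are to base two. For a set $A$ of vertices of $D$ we write $\chi(A)$ for $\chi(D[A])$. A \emph{sign} is an element $\diamond\in\{+,-\}$, and $\ast$ always denotes the sign opposite to $\diamond$. A \emph{$+$-neighbour} is an out-neighbour, and a \emph{$-$-neighbour} is an in-neighbour. The \emph{$\diamond$-degree} of a vertex is its number of $\diamond$-neighbours. A \emph{$\diamond$-path} from $v$ is a path starting at $v$ in which each further vertex is a $\diamond$-neighbour of the previous one.

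In a rooted forest, $w$ lies \emph{$j$ steps below} $v$, and $v$ lies \emph{$j$ steps above} $w$, if $w$ is a descendant of $v$ at distance $j\geq0$. An arc of a rooted oriented tree has sign $+$ if it points away from the root, and sign $-$ otherwise.

For the rest of this section, $c\geq1$ is fixed, $k$ is sufficiently large, and $D$ is a $(c,k)$-sparse digraph with no pair of opposite arcs. We set
\[
h=\lceil 2\log k\rceil,\qquad b=\lceil k^{0.35}\rceil,\qquad \rho(N)=c(2N)^{1/4},\qquad d(N)=\lceil 8h\rho(N)\rceil .
\]
Thus, if $2N\leq k^{3/2}$, any set of at most $2N$ vertices spans at most $\rho(N)$ arcs per vertex. We abbreviate $\rho=\rho(k+1)=O(k^{1/4})$ and $d=d(k+1)=O(k^{1/4}\log k)$.

\subsection{Short sketch}
We follow the scheme of~\cite{AHLRT,BGR,FLC}. The tree is cut into pieces, and for each piece we remove a set of small chromatic number from $D$, so that the piece can be attached at any remaining vertex. If some vertex survives, the pieces can be embedded in the reverse order. In~\cite{FLC} every arc costs $O(\log k)$ colours. We can afford only $1+o(1)$ colours per arc, and two kinds of piece need new ideas.

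The first kind is a long directed path. Lemma~\ref{lem:dfs} removes just $\ell$ colours and gives every remaining vertex a directed path of length $\ell$. This path need not lie in the removed set, but the part outside that set descends a fixed forest. So each vertex that is already in use obstructs only a few starting points, and in a sparse host we can steer away from all of them.

The second kind is a path that changes direction often. We embed it with many choices at each step, and again steer away from the used vertices. The vertices that offer too few choices cannot be paid for step by step. Lemma~\ref{lem:dyadic} colours them all at once, for the whole tree, with $o(k)$ colours.

\subsection{Colouring and sparseness}
We start with the usual degeneracy bound.

\begin{fact}\label{fact:deg}
Let $m\in\mathbb N$. If every nonempty subgraph of a digraph $H$ has fewer than $m$ arcs per vertex, then $\chi(H)\leq 2m$. In particular, this holds if all $\diamond$-degrees of $H$ are less than $m$.
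\end{fact}

\begin{theorem}[Fan, Lu and Chen~{\cite[Theorem~1.3]{FLC}}]\label{thm:flc}
Every oriented graph $H$ with maximum out-degree at most $m$ has a vertex set $S$ with $\chi(S)\leq 31\log(m+2)$ such that each vertex outside $S$ has an out-neighbour in $S$.
\end{theorem}

We use this result in the following form. We think of $U$ as the set of vertices that are already in use.

\begin{lemma}\label{lem:res}
Let $A\subseteq V(D)$, let $1\leq m\leq k$, and let $P$ be an oriented path with $r\geq 1$ arcs and a specified first vertex. There is $R\subseteq A$ with $\chi(R)\leq 40rm\log k$ and the following property. Suppose that $U\subseteq V(D)\setminus R$, that $|U|+r\leq 2k$, and that the first vertex of $P$ is mapped into $U\cap A$. Then the rest of $P$ can be embedded in $A\setminus U$ one vertex at a time, with at least $m$ unused vertices to choose from at each step, whatever the earlier choices were.
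\end{lemma}

We call $R$ an \emph{$m$-reservoir for $P$ in $A$}.

\begin{proof}
First let $r=1$, and let $\diamond$ be the sign of the arc. Let $L$ be the set of vertices of $A$ with fewer than $3k$ $\diamond$-neighbours in $A$. Apply Theorem~\ref{thm:flc} $m$ times, with the arcs reversed if $\diamond=-$, each time to the part of $D[L]$ not chosen before. Let $R$ be the union of the chosen sets, so $\chi(R)\leq 31m\log(3k+2)\leq40m\log k$. A vertex of $L\setminus R$ has at least $m$ $\diamond$-neighbours in $R$. A vertex of $A\setminus L$ has at least $k$ $\diamond$-neighbours in $A\setminus U$. So $R$ is as required.

For general $r$, let $A_0=A$, and obtain $A_j$ from $A_{j-1}$ by removing such a set for the $j$th arc counted from the far end of $P$. Put $R=A\setminus A_r$. The first vertex lies in $A_r$, and we embed the following ones in $A_{r-1},\dots,A_0$. Each of the $r$ removed sets is still unused when it is needed.
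\end{proof}

For sparse digraphs, the factor two in Fact~\ref{fact:deg} can be saved. For this we need a list colouring theorem.

\begin{theorem}[Vu~\cite{Vu}]\label{thm:vu}
There is a constant $C$ such that the following holds whenever $2\leq f\leq\Delta^2$. A graph of maximum degree at most $\Delta$, in which each neighbourhood spans at most $\Delta^2/f$ edges, has list chromatic number at most $C\Delta/\log f$.
\end{theorem}

\begin{lemma}\label{lem:star}
Fix $\eta>0$, let $k$ be large in terms of $c$ and $\eta$, and let $\sqrt k\leq m\leq 2k$. If all $\diamond$-degrees of a subdigraph $H\subseteq D$ are at most $m$, then $\chi(H)\leq(1+2\eta)m$.
\end{lemma}

\begin{proof}
We use induction on $n=|H|$. Let $K=2(1+\eta)/\eta$, and let $B$ be the set of vertices of total degree at most $Km$ in $H$. As $e(H)\leq mn$, we have $|B|>n/(1+\eta)$. While some vertex of $B$ has more than $(1+\eta)m$ neighbours in $H-B$, remove it from $B$. Different removals account for disjoint sets of arcs, so $B$ never becomes empty.

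Colour $H-B$ with $\lfloor(1+2\eta)m\rfloor$ colours by induction. This leaves at least $\eta m-1$ colours available at each vertex of $B$. The graph $H[B]$ has maximum degree at most $\Delta=\lceil Km\rceil$, and each of its neighbourhoods spans at most $c\Delta^{5/4}$ edges. By Theorem~\ref{thm:vu}, its list chromatic number is $O(Km/\log k)\leq\eta m-1$. So the colouring extends to $H$.
\end{proof}

The next lemma lets a walk avoid any small set, if the set is announced $h$ steps in advance. Looking ahead in this way is familiar from tree embeddings in expanders and sparse graphs~\cite{FP,SV}.

\begin{lemma}\label{lem:steer}
Let $1\leq N\leq k^{3/2}/2$, and suppose that a walk $v_0,v_1,\dots$ in the underlying graph of $D$ is built as follows. Once $v_j$ is known, we are given a set $B_j$ of at most $N$ vertices, and a set of at least $d(N)$ neighbours of $v_j$ from which we must choose $v_{j+1}$. Both sets may depend on the earlier choices. Then we can choose so that each $v_i$ differs from the $h$ vertices before it, and $v_i\notin B_{i-h}$ for all $i\geq h$.
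\end{lemma}

\begin{proof}
For a set $B$, let $\partial B$ be the set of vertices with at least $7\rho(N)$ neighbours in $B$. We claim that $|\partial B|\leq|B|/2$ whenever $|B|\leq N$. Otherwise $B\neq\emptyset$, and we can take $B'\subseteq\partial B$ with $|B|/2<|B'|\leq|B|$. Then $B\cup B'$ spans at least $7\rho(N)|B'|/2>\rho(N)|B\cup B'|$ arcs, a contradiction. Since $2^h>N$, it follows that $\partial^hB_j=\emptyset$ for all $j$.

We maintain that $v_i\notin\partial^{\,h-(i-j)}B_j$ whenever $0\leq i-j\leq h$. This is automatic for $j=i$. For each of the at most $h$ other values of $j$, the condition for $v_{i-1}$ says that $v_{i-1}$ has fewer than $7\rho(N)$ neighbours in $\partial^{\,h-(i-j)}B_j$. Together with the $h$ previous vertices, this excludes fewer than $8h\rho(N)$ choices for $v_i$.
\end{proof}

\subsection{Long directed paths}
The following rooted version of the GHRV theorem holds in every digraph. Depth-first search was used for colouring by Tuza~\cite{Tuza}. The way we treat back arcs is close to an argument of Lei, Shi and Yang~\cite{LSY}.

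\begin{lemma}\label{lem:dfs}
For every digraph $H$ and every $\ell\geq1$ there are a spanning rooted forest $F\subseteq H$ and a set $S\subseteq V(H)$ with $\chi(S)\leq\ell$ such that the following holds. Every $v\notin S$ is the start of a $+$-path of length $\ell$, each vertex of which either belongs to $S$ or lies at most $\ell$ steps below $v$ in $F$.
\end{lemma}

\begin{proof}
Let $F$ be the forest of a depth-first search that follows arcs in their direction, and order the vertices by finishing time. Let $H'$ consist of the arcs whose head precedes their tail. Then $F\subseteq H'$, and every arc outside $H'$ leads from a vertex to one of its ancestors.

Go through the vertices in order, starting with $S=\emptyset$. Add $v$ to $S$ if all children of $v$ are in $S$ and $H'[S\cup\{v\}]$ has no $+$-path of length $\ell$ from $v$. Colour each $v\in S$ with the length of a longest $+$-path from $v$ in $H'[S]$. Such paths use only earlier vertices, so the colours lie in $\{0,\dots,\ell-1\}$. They decrease strictly along each arc of $H'[S]$. Now suppose that $u,v\in S$ and $v$ is a proper ancestor of $u$. As $S$ is closed under taking descendants, the path of $F$ from $v$ to $u$ lies in $H'[S]$, and so $u$ and $v$ have different colours. Hence the colouring of $H[S]$ is proper.

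Let $v\notin S$. Descend from $v$ in $F$ through vertices outside $S$ for as long as possible, ending at $w$. All children of $w$ are in $S$ but $w$ is not, so there is a $+$-path of length $\ell$ from $w$ with all its other vertices in $S$. Join the two paths and keep the first $\ell$ arcs.
\end{proof}

In a sparse digraph, we can make this path avoid the used vertices.

\begin{lemma}\label{lem:long}
Let $A\subseteq V(D)$, let $\diamond$ be a sign, and let $1\leq\ell\leq k$. There is $R\subseteq A$ with $\chi(R)\leq\ell+\lceil\ell/b\rceil k^{0.338}$ and the following property. If $U\subseteq V(D)\setminus R$, $|U|+\ell\leq k+1$ and $v\in U\cap A$, then $D[A]$ has a $\diamond$-path of length $\ell$ from $v$ that meets $U$ only in $v$.
\end{lemma}

\begin{proof}
By symmetry, let $\diamond=+$. It suffices to treat $\ell\leq b$. Indeed, a longer path can be cut into $\lceil\ell/b\rceil$ segments of length at most $b$, and we can remove one set for each segment in turn, as at the end of the proof of Lemma~\ref{lem:res}.

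Apply Lemma~\ref{lem:dfs} to $D[A]$ to get $F$ and $S$. Put $N=(k+1)(hb+1)=O(k^{1.35}\log k)$. Let $R'$ be a $d(N)$-reservoir in $A\setminus S$ for a $+$-path of length $h$, and let $R=S\cup R'$. Then
\[
\chi(R)\leq\ell+40h\,d(N)\log k=\ell+O(k^{0.3375}\log^4k)\leq\ell+k^{0.338}.
\]

Given $U$ and $v$, let $B$ be the set of vertices lying at most $h\ell$ steps above some vertex of $U$ in $F$. Then $|B|\leq N$. The reservoir and Lemma~\ref{lem:steer} give a $+$-path $v=v_0,v_1,\dots,v_h$ in $A\setminus S$ that meets $U$ only in $v$ and has $v_h\notin B$. Let $t\geq1$ be least such that $v_t$ lies at most $(h-t)\ell$ steps below $v_h$. This exists, as $t=h$ qualifies.

Consider a vertex $w$ lying at most $\ell$ steps below $v_t$. It lies at most $(h-t+1)\ell\leq h\ell$ steps below $v_h$. So $w\notin U$, because $v_h\notin B$. Also $w\notin\{v_1,\dots,v_{t-1}\}$, by the choice of $t$. The set $S$ also avoids $U\cup\{v_1,\dots,v_{t-1}\}$. Hence the path that Lemma~\ref{lem:dfs} provides at $v_t$ extends $v_0\dots v_t$ to a $+$-path meeting $U$ only in $v$. Its first $\ell$ arcs form the required path.
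\end{proof}

\subsection{Fans}
Let $H$ be a digraph and $A\subseteq V(H)$. We say that every vertex has a \emph{$\diamond$-fan of depth $0$ in $A$}. A vertex $v$, not necessarily in $A$, has a \emph{$\diamond$-fan of depth $i+1$ in $A$} if at least $d$ of its $\diamond$-neighbours belong to $A$ and have a $\diamond$-fan of depth $i$ in $A$. This property is preserved when we decrease the depth or enlarge $A$. The host is $D$ unless we name another one.

If the largest depth of a $\diamond$-fan of $v$ in $A$ is $i$, then fewer than $d$ $\diamond$-neighbours of $v$ in $A$ have one of depth $i$. Grouping vertices by largest depth and using Fact~\ref{fact:deg} gives the following.

\begin{fact}\label{fact:fan}
If no vertex of $Y$ has a $\diamond$-fan of depth $b$ in $Y$, then $\chi(Y)\leq2bd$.
\end{fact}

The next lemma is a two-sided version of this fact, whose bound depends only logarithmically on the number of rounds. Its first step is the standard dyadic colouring of shift graphs (see~\cite{EH}).

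\begin{lemma}\label{lem:dyadic}
Let $m\leq k$, and for each sign $\diamond$ let $V(D)\supseteq X_1^\diamond\supseteq\dots\supseteq X_m^\diamond$. Let $Z\subseteq V(D)$. Suppose that for each $v\in Z$ and each sign $\diamond$ there is an index $j=a^\diamond(v)$ such that $v\in X_j^\diamond$ and $v$ has no $\diamond$-fan of depth $b$ in $X_j^\ast$. Then $\chi(Z)\leq 8b^2d(1+\log k)$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to colour the vertices with $a^+(v)\leq a^-(v)$ using half of the colours. For such a vertex, let $p(v)$ be the unique integer of the interval $[a^+(v),a^-(v)]$ that is divisible by the highest power of two. Grouping by this power gives at most $1+\log k$ classes. Fix a class $W$, with power $2^e$, and let $u,v\in W$. We have
\begin{equation}\label{eq:order}
p(u)\geq p(v)\ \Longrightarrow\ u\in X^-_{a^+(v)},\qquad\qquad p(u)>p(v)\ \Longrightarrow\ u\in X^+_{a^-(v)}.
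\end{equation}
The first implication holds because $a^-(u)\geq p(u)\geq p(v)\geq a^+(v)$. For the second, $p(v)+2^e$ lies strictly between $p(v)$ and $p(u)$ and is divisible by $2^{e+1}$. It therefore belongs to neither interval, which gives $a^+(u)>a^-(v)$.

Let $H^+$ be the digraph on $W$ formed by the arcs $x\to y$ of $D[W]$ with $p(y)\geq p(x)$, and let $H^-$ be formed by the other arcs of $D[W]$. Every vertex $u$ that is reached from $v$ by a $+$-path in $H^+$ has $p(u)\geq p(v)$. Every vertex $u$ that is reached from $v$ by a nontrivial $-$-path in $H^-$ has $p(u)>p(v)$. So by~\eqref{eq:order}, for each sign $\diamond$, the largest depth $i^\diamond(v)$ of a $\diamond$-fan of $v$ in the host $H^\diamond$ is less than $b$.

Split $W$ into $b^2$ parts according to the pair $(i^+(v),i^-(v))$. Within a part, each vertex has fewer than $d$ out-neighbours in $H^+$ and fewer than $d$ in-neighbours in $H^-$. By Fact~\ref{fact:deg}, each part is $4d$-colourable, and so $\chi(W)\leq4b^2d$.
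\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\textbf{Step 0 (Choosing the constants).}
Let $\eta=\alpha/4$, and let $k$ be large in terms of $\alpha$ and $c$. Let $D$ be $(c,k)$-sparse with $\chi(D)\geq(1+\alpha)k$, and let $T$ be an oriented tree with $k$ arcs. Deleting one arc from each pair of opposite arcs does not change $\chi(D)$, so we may assume that there are no such pairs. We keep $h,b,\rho,d$ as before, and set
\[
M=\lceil k^{2/3}\rceil,\qquad s=\lceil k^{0.63}\rceil .
\]

\medskip\noindent\textbf{Step 1 (Cutting the tree).}
Root $T$ at a leaf, and let $n(x)$ be the number of descendants of $x$, including $x$. The vertices with $n(x)\geq M$ form a subtree $T_0$ containing the root. Call $x\in V(T_0)$ \emph{heavy} if it has more than $M$ children outside $T_0$. The root is not heavy.

The \emph{nodes} are the root, the heavy vertices, the parents of heavy vertices, and the vertices of $T_0$ that do not have exactly one child in $T_0$. There are at most $k/M$ heavy vertices, and at most $(k+1)/M$ vertices of $T_0$ have no child in $T_0$. So there are $O(k^{1/3})$ nodes, and they cut $T_0$ into $O(k^{1/3})$ paths. We partition the arcs of $T$ into three kinds of \emph{pieces}.
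\begin{itemize}
\item \emph{Stars.} For each heavy vertex $x$, take the arc joining $x$ to its parent, together with all arcs joining $x$ to children outside $T_0$.
\item \emph{Paths.} Take each path of $T_0$ between consecutive nodes whose lower end is not heavy.
\item \emph{Layers.} Each remaining arc joins a vertex $y\notin V(T_0)$ to its parent $x$. Give it \emph{rank} $M$ if $x\in V(T_0)$, and rank $n(y)<M$ otherwise. A layer consists of all these arcs of one rank and one sign.
\end{itemize}
In a layer of rank $j$, each vertex has at most $m_j$ children, where $m_M=M$ and $m_j=\lfloor M/j\rfloor$ for $j<M$.

List the pieces as $Q_1,\dots,Q_q$, starting with the layers in order of increasing rank. After them come the stars and paths, each listed after all stars and paths below it. We will embed the root, and then $Q_q,\dots,Q_1$ in this order. When a star or path is reached, exactly its top vertex has been embedded. When a layer is reached, exactly its parent vertices have been embedded.

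\medskip\noindent\textbf{Step 2 (Building nested sets).}
We define $V(D)=V_0\supseteq V_1\supseteq\dots\supseteq V_q$. Suppose that $A=V_{i-1}$ is known.

If $Q_i$ is a layer of rank $j$ and sign $\diamond$, we obtain $V_i$ from $A$ by removing a $(\lceil\rho(m_j+1)\rceil+1)$-reservoir for a single arc of sign $\diamond$.

If $Q_i$ is the star of a heavy vertex $x$, let $g^\diamond$ be the number of its arcs of sign $\diamond$ that join $x$ to children. Let $A'$ be the set of vertices of $A$ that have, for both signs $\diamond$, at least $g^\diamond+s$ $\diamond$-neighbours in $A$. We obtain $V_i$ from $A'$ by removing an $s$-reservoir in $A'$ for the arc joining the parent of $x$ to $x$.

Now let $Q_i$ be a path. Let $P$ consist of its top $h$ arcs, or of all its arcs if there are fewer. Split the rest into \emph{blocks}, that is, maximal directed subpaths, so that consecutive blocks have opposite signs. A block is \emph{long} if it has more than $b$ arcs, and \emph{short} otherwise. A long block consists, from top to bottom, of a first arc, a \emph{middle}, and a \emph{tail} of $h$ arcs.

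Set $X^+=X^-=A$, and go through the blocks from the bottom upwards. For a block $L$ of sign $\diamond$, do the following.
\begin{enumerate}[label=\textbf{(B\arabic*)}]
\item\label{B1} If $L$ is long, let $R'$ be a $d$-reservoir for its tail in $X^\ast$. Let $R''$ be the set given by Lemma~\ref{lem:long} for its middle in $X^\ast\setminus R'$. Delete $R_L=R'\cup R''$ from both $X^+$ and $X^-$.
\item\label{B2} Then, whether or not $L$ is long, delete from $X^\diamond$ every vertex that has no $\diamond$-fan of depth $b$ in $X^\ast$.
\end{enumerate}
After the last block, we obtain $V_i$ from $X^+\cap X^-$ by removing a $d$-reservoir for $P$ in $X^+\cap X^-$.

\medskip\noindent\textbf{Step 3 (Counting colours).}
We now colour $V(D)\setminus V_q$, using a separate palette for each of the sets below. As $\sum_jm_j=O(M\log k)$, the reservoirs of all layers together need
\begin{equation}\label{eq:layers}
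O(\rho M\log^2k)=O(k^{11/12}\log^2k)
\end{equation}
colours.

For a star, $A\setminus A'$ is the union of two sets, one for each sign $\diamond$, that induce $\diamond$-degrees at most $g^\diamond+s$. By Lemma~\ref{lem:star}, the star needs at most $(1+2\eta)(g^++g^-+2s)+40s\log k$ colours. Let $k_1$ be the total number of arcs in stars. As there are at most $k^{1/3}$ stars, together they need at most
\begin{equation}\label{eq:stars}
(1+2\eta)k_1+O(k^{0.97})
\end{equation}
colours.

For a long block $L$ with $\ell>b$ arcs, Lemmas~\ref{lem:res} and~\ref{lem:long} give
\[
\chi(R_L)\leq40hd\log k+\ell+\lceil\ell/b\rceil k^{0.338}\leq(1+3k^{-0.012})\ell\leq(1+2\eta)\ell .
\]
If $k_2$ is the total number of arcs in long blocks, then the sets $R_L$ together need at most
\begin{equation}\label{eq:long}
(1+2\eta)k_2
\end{equation}
colours.

Next, consider a path $Q_i$ and the final sets $X^+$ and $X^-$ that were built for it. For a sign $\diamond$, let $Y=X^\ast\setminus X^\diamond$. Each vertex of $Y$ was deleted from $X^\diamond$ by~\ref{B2}, at a time when $X^\ast$ contained $Y$. So no vertex of $Y$ has a $\diamond$-fan of depth $b$ in $Y$, and $\chi(Y)\leq2bd$ by Fact~\ref{fact:fan}. The reservoir for $P$ needs at most $40hd\log k$ colours. Summed over the $O(k^{1/3})$ paths, these sets need
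\begin{equation}\label{eq:half}
O(k^{1/3}bd)=O(k^{0.94})
\end{equation}
colours.

It remains to colour the set $Z$ of vertices that, for some path, were deleted by~\ref{B2} from both $X^+$ and $X^-$. We treat all paths together. Number all applications of~\ref{B2} in the order in which they occur. There are at most $k$ of them. Let $X_j^+$ and $X_j^-$ be the two sets just before the $j$th application. Both sequences are decreasing, also when we pass from one path to a later one, since $V_i$ is contained in both final sets for $Q_i$. For $v\in Z$, let $a^\diamond(v)$ be the application that deletes $v$ from $X^\diamond$. Then Lemma~\ref{lem:dyadic} applies, and
\begin{equation}\label{eq:dead}
\chi(Z)\leq8b^2d(1+\log k)=O(k^{0.95}\log^2k).
\end{equation}

We have now coloured every vertex outside $V_q$. Since $k_1+k_2\leq k$, adding \eqref{eq:layers}--\eqref{eq:dead} gives
\[
\chi(V(D)\setminus V_q)\leq(1+\alpha/2)k+O(k^{0.97})<\chi(D).
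\]
Hence $V_q\neq\emptyset$.

\medskip\noindent\textbf{Step 4 (Embedding the pieces).}
Map the root to any vertex of $V_q$. Throughout, $U$ denotes the current set of used vertices, so $|U|\leq k+1$. We show that if $U\subseteq V_i$ when $Q_i$ is reached, then $Q_i$ can be embedded on unused vertices of $A=V_{i-1}$. Applying this for $i=q,\dots,1$ gives a copy of $T$.

\emph{Layers.} Let $Q_i$ have rank $j$ and sign $\diamond$. Thanks to the reservoir, the image of each parent has more than $\rho(m_j+1)$ $\diamond$-neighbours in $A\setminus U$. If we cannot choose distinct images for all children, then Hall's theorem gives a nonempty set $I$ of images of parents whose set $J$ of $\diamond$-neighbours in $A\setminus U$ is smaller than their total number of children in $Q_i$. Then $|I\cup J|\leq 2k+1$ and $|I\cup J|\leq(m_j+1)|I|$. However, $I\cup J$ spans more than $\rho(m_j+1)|I|$ arcs, contradicting sparseness.

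\emph{Stars.} Let $x$ be the heavy vertex. The reservoir offers a set $I\subseteq A'\setminus U$ of $s$ possible images for $x$. The set $I\cup U$ spans at most $\rho(2k+2)$ arcs. So some $v\in I$ has at most $\rho(2k+2)/s=O(k^{0.62})\leq s$ neighbours in $U$. Map $x$ to $v$. As $v\in A'$, it has at least $g^+$ unused out-neighbours and at least $g^-$ unused in-neighbours in $A$, and these two sets are disjoint. We map the children of $x$ in $Q_i$ to them.

\emph{Paths.} First embed $P$ using its reservoir. After this, all used vertices lie in the final set $X^+\cap X^-$. We then embed the blocks from the top downwards. We maintain the following when a block $L$ of sign $\diamond$ is reached, where $X^+$ and $X^-$ denote the sets as they were just after $L$ was treated in Step~2.
\begin{enumerate}[label=\textbf{(E\arabic*)}]
\item\label{E1} The top vertex of $L$ is mapped into $X^\diamond$.
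\item\label{E2} $U\subseteq X^+\cup X^-$. In particular, $U$ avoids $R_L$ if $L$ is long.
\end{enumerate}
By~\ref{E1} and~\ref{B2}, the image of the top vertex has a $\diamond$-fan of depth $b$ in $X^\ast$. If $L$ is short, we follow this fan: the $j$th new vertex of $L$ is mapped to a vertex of $X^\ast$ that has a $\diamond$-fan of depth $b-j$ in $X^\ast$. If $L$ is long, we follow the fan for the first arc only. We then embed the middle by Lemma~\ref{lem:long}, which applies because $U$ avoids $R''$. Finally we embed the tail using the reservoir $R'$, which is still unused.

In both cases, the new vertices lie in $X^\ast$ as it was just before $L$ was treated in Step~2. This set is contained in $A$. The next block, if there is one, has sign $\ast$ and was treated immediately before $L$. So~\ref{E1} and~\ref{E2} hold for it.

We still have to make sure that the steps along fans land on unused vertices. Removing the arcs of all middles splits $Q_i$ into subpaths. Each step along such a subpath uses either a $d$-reservoir or a fan, so it offers at least $d=d(k+1)$ neighbours of the current vertex. We make all choices on the subpath according to Lemma~\ref{lem:steer}, with $N=k+1$ and with $B_j$ the set of vertices in use after its $j$th step. Reservoir steps offer only unused vertices. A subpath that contains a fan step begins with $h$ reservoir steps, coming from $P$ or from a tail. So if the $j$th step is a fan step, then $j>h$. The chosen vertex then avoids $B_{j-h}$ and the $h$ preceding vertices, and is therefore unused. This embeds $Q_i$ and completes the proof.\qed

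\section{Proof of Theorem~\ref{thm:sub}}

We run the proof of Section~\ref{sec:proof} on $T$. As the maximum degree of $T$ is at most $M$, no vertex is heavy, and so there are no stars. As no directed path of $T$ has more than $b$ arcs, there are no long blocks. Thus only \eqref{eq:layers}, \eqref{eq:half} and \eqref{eq:dead} contribute in Step~3, and
\[
\chi(V(D)\setminus V_q)=O(k^{0.95}\log^2k)<k^{0.96}.
\]
So $V_q\neq\emptyset$, and Step~4 gives a copy of $T$.\qed

\section{Applications}\label{sec:app}

\subsection{Burr's conjecture without an even cycle}
Bondy and Simonovits~\cite{BS} proved that an $n$-vertex graph with no cycle of length $2r$ has at most $100r\,n^{1+1/r}$ edges. Hence for $r\geq4$, a digraph with no cycle of length $2r$ is $(200r,k)$-sparse for every $k$. Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}\label{cor:even}
For all $r\geq4$ and $\alpha>0$ there is $k_0$ such that the following holds for all $k>k_0$. Every digraph $D$ with no cycle of length $2r$ and with $\chi(D)\geq(1+\alpha)k$ contains every oriented tree with $k$ arcs. In particular, for all large $k$, Conjecture~\ref{conj:burr} holds for all digraphs of girth at least nine.
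\end{corollary}

\subsection{Monochromatic trees}
Buci\'c, Letzter and Sudakov~\cite{BLS} showed that every $\ell$-colouring of the arcs of a tournament of order $C_\ell k^\ell$ has a monochromatic copy of each oriented tree with $k$ arcs. For sparse hosts, with chromatic number in place of order, we obtain the optimal constant.

\begin{corollary}
For all $\alpha>0$, $c\geq1$ and $\ell\in\mathbb N$ there is $k_0$ such that the following holds for all $k>k_0$. If the arcs of a $(c,k)$-sparse digraph $D$ with $\chi(D)\geq(1+\alpha)k^\ell$ are coloured with $\ell$ colours, then some colour class contains every oriented tree with $k$ arcs. This is false with $k^\ell$ in place of $(1+\alpha)k^\ell$, even for digraphs of arbitrarily large girth.
\end{corollary}

\begin{proof}
The chromatic number of $D$ is at most the product of the chromatic numbers of the colour classes. So some class has chromatic number at least $(1+\alpha)^{1/\ell}k$. It is $(c,k)$-sparse, and Theorem~\ref{thm:main} applies to it.

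For the last statement, take a graph of large girth and chromatic number $k^\ell$~\cite{Erdos}, and colour its vertices properly with the vectors in $\{1,\dots,k\}^\ell$. Colour each edge with the first coordinate in which its ends differ, and direct it so that this coordinate increases. Then no monochromatic directed path has $k$ arcs.
\end{proof}

\end{document}
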